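\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\bf Exact Validity Conditions for Multivariate\\ Geometric Anisotropic Cox Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the validity of the multivariate Mat\'ern model in which every auto- and cross-covariance has its own geometric anisotropy. For two components we give necessary and sufficient conditions, in every dimension and with no restriction on the parameters. For any number of components we give sufficient conditions, together with families on which they are also necessary; these improve the known bounds even under isotropy. We then prove that a complete description by finitely many linear matrix inequalities exists for all parameter values only if there are at most two components. With 46 or more components, it can fail for any prescribed common smoothness and for arbitrarily weak anisotropy. We also show that the sufficient conditions of Martin, Murrell and Olhede admit invalid trivariate models.
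\end{abstract}

\section{Introduction}

In this paper, we ask which parameter values give a valid multivariate geometric anisotropic Mat\'ern covariance, and hence a log-Gaussian Cox process. The model is due to \citet{MMO}, who extended the univariate construction of \citet{MT} by giving each pair of components its own ellipse of dependence. Their Proposition 3.1 states four sufficient conditions for validity. Our comments and numbering refer to the 2018 arXiv version of that paper.

More is known in the isotropic case. \citet{GKS} characterised the valid bivariate models. For more components, sufficient conditions were given by \citet{AGS} and by \citet{EPW}, and \citet{FG} record that necessary and sufficient conditions are unknown. Component-specific anisotropy is allowed by \citet{KN}, whose cross-anisotropy matrix is the average of the marginal ones, and by \citet{DS}, who build it from pseudo cross-variograms. Both constructions give sufficient conditions only. We know of no earlier characterisation with unrestricted ellipses, even for two components.

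We first give such a characterisation (Proposition \ref{prop:biv}). The largest admissible colocated correlation is the value of a convex programme in two variables, whatever the spatial dimension. For any number $P$ of components, this yields a test that places no restriction on the ranges or ellipses, and that is optimal to within a factor $P-1$ (Proposition \ref{prop:pair}). We then give joint conditions that are necessary and sufficient, for every $P$, on several families of models (Proposition \ref{prop:joint}). In a benchmark of \citet{EPW}, these raise the admissible correlation from $0.523$ to its exact limit, $0.690$.

One would most like a finite list of matrix conditions, of the kind used in all of the papers above, that is necessary and sufficient for every model. We prove that there is no such list once $P\ge3$ (Proposition \ref{prop:no}). For $P\ge46$ the obstruction can be caused by anisotropy alone, and it is present in the planar exponential model.

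To summarise, an exact finite semidefinite criterion exists in general precisely when $P\le 2$, and we find it. For larger $P$ we give conditions that are exact on stated families. These replace Proposition 3.1 of \citet{MMO}, which turns out to be false for $P=3$.

\section{Background}

\subsection{Log-Gaussian Cox processes}

In a multivariate log-Gaussian Cox process \citep{MSW}, the components $X_1,\ldots,X_P$ are, given a stationary Gaussian field $S=(S_1,\ldots,S_P)$ on $\R^d$, independent Poisson processes with intensities $\exp\{S_p(x)\}$. If $S$ has covariances $C_{pq}$, the pair correlation functions are $\exp\{C_{pq}(h)\}$. Gaussian fields with Mat\'ern marginals have continuous versions, so the construction can be carried out exactly when $(C_{pq})$ is a covariance function. We then call the model \emph{valid}.

We write $A\succeq0$ if the symmetric matrix $A$ is nonnegative definite. A \emph{contrast} is a vector $y$ with $\sum_py_p=0$, and $A$ is \emph{conditionally negative definite} (CND) if $y^TAy\le0$ for every contrast. A $P\times P$ matrix is denoted by its general entry in square brackets.

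\subsection{Geometric anisotropic Mat\'ern covariances}

Let $\nu_{pq}>0$, let $H_{pq}$ be positive definite $d\times d$ matrices, and let $\sigma_{pq}\in\R$, all symmetric in $p,q$. The model is
\[
C_{pq}(h)=\frac{\sigma_{pq}}{2^{\nu_{pq}-1}\Gamma(\nu_{pq})}\,
\|H_{pq}^{-1/2}h\|^{\nu_{pq}}\,\mathcal K_{\nu_{pq}}\big(\|H_{pq}^{-1/2}h\|\big),\qquad h\in\R^d .
\]
We call $(\nu_{pq},H_{pq})_{p,q}$ the \emph{shape} of the model. In the notation of \citet{MMO},
\[
H_{pq}=\Sigma_{pq}/a_{pq},\qquad a_{pq}=4\nu_{pq}/\alpha_{pq}^2,\qquad
\Sigma_{pq}=R_{\theta_{pq}}\diag(1,\zeta_{pq}^2)R_{\theta_{pq}}^T ,
\]
where $R_\theta$ is a rotation; every positive definite $2\times2$ matrix arises in this way. Put
\[
m_{pq}=\nu_{pq}+\frac d2,\qquad Q_{pq}(\omega)=1+\omega^TH_{pq}\omega,\qquad
c_{pq}=\sigma_{pq}|H_{pq}|^{1/2}\frac{\Gamma(m_{pq})}{\Gamma(\nu_{pq})}.
\]
The spectral densities are $\pi^{-d/2}F_{pq}$, where
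\begin{equation}\label{eq:F}
F_{pq}(\omega)=c_{pq}\,Q_{pq}(\omega)^{-m_{pq}} .
\end{equation}
By the theorem of \citet{Cramer}, the model is valid if and only if $F(\omega)\succeq0$ for all $\omega\in\R^d$. For a given shape, the valid matrices $[\sigma_{pq}]$ therefore form a closed convex cone $\mathcal V$. When $\sigma_{pp}>0$ for all $p$, we write $\rho_{pq}=\sigma_{pq}/(\sigma_{pp}\sigma_{qq})^{1/2}$. We also write
\[
\delta_{pq}=\nu_{pq}-(\nu_{pp}+\nu_{qq})/2 .
\]

\subsection{Earlier conditions}

Conditions 3.1--3.4 of \citet{MMO} are as follows.
\begin{itemize}
\item[(M1)] $\delta_{pq}=\Delta(1-A_{pq})$ for some $\Delta\ge0$ and some correlation matrix $A$ with nonnegative entries.
\item[(M2)] $[a_{pq}]$ is CND.
\item[(M3)] $\Big[\sigma_{pq}|\Sigma_{pq}|^{1/2}a_{pq}^{\Delta+\nu_{pq}-\delta_{pq}}\,\Gamma(m_{pq})\big/\{\Gamma(m_{pq}-\delta_{pq})\Gamma(\nu_{pq})\}\Big]\succeq0$.
\item[(M4)] $[\omega^T\Sigma_{pq}\omega]$ is CND for every $\omega$.
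\end{itemize}

\begin{proposition}\label{prop:counter}
For $P=3$ and $d=2$, there is an invalid model that satisfies {\rm(M1)--(M4)}.
\end{proposition}

The proof is in the Appendix, as are those of all later propositions. The argument of \citet{MMO} uses the claim that the entrywise product of a CND matrix and a nonnegative definite matrix is CND, and this is not true in general.

\section{Characterising the Model}

\subsection{Conditions on the parameters}

Our conditions involve an auxiliary symmetric matrix $[\psi_{pq}]$ with positive entries. This device is taken from the isotropic work of \citet{EPW}.

\begin{condition}\label{c:nu}
The matrix $[\nu_{pq}]$ is CND.
\end{condition}
\begin{condition}\label{c:psi}
The matrix $[\psi_{pq}-\nu_{pq}]$ is CND.
\end{condition}
\begin{condition}\label{c:H}
The matrix $[\psi_{pq}\,\omega^TH_{pq}\omega]$ is CND for every $\omega\in\R^d$.
\end{condition}
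\begin{condition}\label{c:sharp}
$\big[c_{pq}(\psi_{pq}/m_{pq})^{m_{pq}}\big]\succeq0$.
\end{condition}
\begin{condition}\label{c:gamma}
$\big[c_{pq}(\psi_{pq}/e)^{m_{pq}}/\Gamma(m_{pq})\big]\succeq0$.
\end{condition}

Under Condition \ref{c:nu}, Condition \ref{c:gamma} implies Condition \ref{c:sharp}; this follows from Lemma \ref{lem:gamma} with $B_{pq}=m_{pq}$. The weaker Condition \ref{c:sharp} is the one that leads to exact results.

\subsection{Two components}

Let $P=2$ and $\delta_{12}\ge0$. The weights
\[
w_0=\frac{\delta_{12}}{m_{12}},\qquad w_1=\frac{m_{11}}{2m_{12}},\qquad w_2=\frac{m_{22}}{2m_{12}}
\]
sum to one. Omitting the factor $i=0$ when $w_0=0$, define
\begin{equation}\label{eq:L}
L=\max\Big\{\prod_{i=0}^2\Big(\frac{\lambda_i}{w_i}\Big)^{w_i}:\ \lambda_i\ge0,\ \sum_{i=0}^2\lambda_i=1,\ H_{12}-\lambda_1H_{11}-\lambda_2H_{22}\succeq0\Big\},
\end{equation}
and define $\rho_{12}^*>0$ by
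\begin{equation}\label{eq:rho}
(\rho^*_{12})^2=\frac{|H_{11}|^{1/2}|H_{22}|^{1/2}}{|H_{12}|}\;
\frac{\Gamma(m_{11})\Gamma(m_{22})\Gamma(\nu_{12})^2}{\Gamma(\nu_{11})\Gamma(\nu_{22})\Gamma(m_{12})^2}\;L^{2m_{12}} .
\end{equation}
If $\delta_{12}<0$, we put $\rho_{12}^*=0$.

\begin{proposition}\label{prop:biv}
Let $P=2$, $d\ge1$, $\sigma_{11},\sigma_{22}>0$ and $\sigma_{12}\ne0$. For every shape, the following are equivalent:
\begin{itemize}
\item[\rm(i)] the model is valid;
\item[\rm(ii)] $|\rho_{12}|\le\rho^*_{12}$;
\item[\rm(iii)] Conditions \ref{c:nu}--\ref{c:sharp} hold for some $\psi$.
\end{itemize}
The matrix $\psi$ in {\rm(iii)} can be chosen to depend on the shape only.
\end{proposition}

\begin{remark}\label{rem:line}
A line search computes $L$. Write $(\lambda_1,\lambda_2)=s(u,1-u)$, and let $\Lambda(u)$ be the largest eigenvalue of $H_{12}^{-1}\{uH_{11}+(1-u)H_{22}\}$. For fixed $u\in(0,1)$, the objective is proportional to $s^{1-w_0}(1-s)^{w_0}$, so the best choice is $s=\min\{1-w_0,1/\Lambda(u)\}$. If the smoothness is common to all entries, then
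\begin{equation}\label{eq:line}
L=\max_{0<u<1}\frac{2\sqrt{u(1-u)}}{\max\{1,\Lambda(u)\}} .
\end{equation}
\end{remark}

\begin{remark}
Let $\lambda$ attain \eqref{eq:L}. Replacing $H_{12}$ by $\lambda_1H_{11}+\lambda_2H_{22}$ keeps $\lambda$ feasible and does not increase $|H_{12}|$. The strongest correlations between given marginals are therefore obtained when $H_{12}$ is a positive combination of $H_{11}$ and $H_{22}$.
\end{remark}

\subsection{Any number of components}

Define $\rho^*_{pq}$ for each pair as in \eqref{eq:rho}. Let $r_{pq}=|\rho_{pq}|/\rho^*_{pq}\in[0,\infty]$ for $p\ne q$, with $0/0=0$, and let $r_{pp}=0$. Our first result makes no assumption about the shape.

\begin{proposition}\label{prop:pair}
Let $P\ge2$ and $\sigma_{pp}>0$ for all $p$. If the model is valid, then $r_{pq}\le1$ for all $p,q$. If $[r_{pq}]$ is finite and has largest eigenvalue at most $1$, then the model is valid.
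\end{proposition}

Thus a shape supports a valid model with all $\sigma_{pq}\neq0$ if and only if $\delta_{pq}\ge0$ for all $p,q$; nothing like (M2) or (M4) is needed. Moreover, every valid model passes the eigenvalue test once its cross-covariances are divided by $P-1$. For structured shapes this loss can be avoided.

\begin{proposition}\label{prop:joint}
Let $P,d\ge1$, and suppose in {\rm(a)--(c)} that Conditions \ref{c:nu}--\ref{c:H} hold.
\begin{itemize}
\item[\rm(a)] Condition \ref{c:gamma} implies validity.
\item[\rm(b)] Condition \ref{c:sharp} implies validity if $\nu_{pq}$ is constant, or if
\begin{equation}\label{eq:affine}
\psi_{pq}=\psi_0+\psi_1\nu_{pq},\qquad \psi_{pq}H_{pq}=T_0+\nu_{pq}T_1,
\end{equation}
for scalars $\psi_0\in\R$, $\psi_1\ge1$ and symmetric matrices $T_0$, $T_1$ with $T_1\succeq0$.
\item[\rm(c)] In either case of {\rm(b)}, if $\psi_{pq}=m_{pq}/Q_{pq}(\omega_*)$ for some $\omega_*\in\R^d$, then Condition \ref{c:sharp} is necessary and sufficient for validity. It then states that $F(\omega_*)\succeq0$.
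\item[\rm(d)] Conversely, let $\nu_{pq}$ be constant, and suppose that $F(\omega_*)\succeq0$ implies validity for every $[\sigma_{pq}]$. Then $\psi_{pq}=m_{pq}/Q_{pq}(\omega_*)$ satisfies Conditions \ref{c:psi} and \ref{c:H}.
\end{itemize}
\end{proposition}

Part (a) carries Theorem 2(B) of \citet{EPW} over to anisotropic models, by their method, and reduces to it when all $H_{pq}$ are multiples of the identity. The sharper weight in (b) under \eqref{eq:affine}, and the converse (d), appear to be new even in that case. For a common smoothness, (c) and (d) identify exactly the shapes whose validity is decided at a single frequency $\omega_*$.

\begin{remark}
With $\psi_{pq}=\beta a_{pq}$, $\beta>0$, part (a) repairs the result of \citet{MMO}. One may keep (M1) and (M4), strengthen (M2) to the requirement that $[\beta a_{pq}-\nu_{pq}]$ be CND, and use Condition \ref{c:gamma} in place of (M3). When $\Delta=0$, these are their original conditions.
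\end{remark}

\begin{remark}\label{rem:common}
Suppose that $\alpha_{pq}=\alpha$ and $\Sigma_{pq}=\Sigma$ are constant, and that $[\nu_{pq}]$ is any CND matrix. Then $\psi_{pq}=\nu_{pq}$ satisfies \eqref{eq:affine}, and (c) applies with $\omega_*^T\Sigma\omega_*=2d/\alpha^2$. Hence, for every $P$, the model is valid if and only if
\begin{equation}\label{eq:common}
\left[\sigma_{pq}\,\frac{\Gamma(m_{pq})\,\nu_{pq}^{\nu_{pq}}}{\Gamma(\nu_{pq})\,m_{pq}^{m_{pq}}}\right]\succeq0 .
\end{equation}
\end{remark}

\begin{remark}
Conditions \ref{c:nu}--\ref{c:sharp} alone do not suffice when $P=3$. Take $d=2$, and let $m$ and $\psi$ have diagonals $(2,4,2)$ and $(2,4,6)$, each off-diagonal entry being the mean of the two corresponding diagonal entries. Put $H_{pq}=I/\psi_{pq}$ and $c_{pq}=(m_{pq}/\psi_{pq})^{m_{pq}}$. The four conditions hold. However, $c_{11}=c_{12}=c_{22}=1$ and $c_{13}\ne c_{23}$, so $F(0)$ is not nonnegative definite.
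\end{remark}

\subsection{The limits of finite criteria}

A \emph{semidefinite representation of size $k$} of a set $\mathcal C\subset\R^N$ is a description
\[
\mathcal C=\{x:\ A(x)+Y\succeq0\ \text{ for some } Y\in W\},
\]
where $A$ is an affine map into the symmetric $k\times k$ matrices and $W$ is a linear space of such matrices. By stacking blocks, this covers any finite list of requirements that matrices be nonnegative definite or CND, provided that they are affine in $x$ and in some auxiliary variables.

For a fixed shape, (M3) is a requirement of this kind on $x=[\sigma_{pq}]$, as are Conditions \ref{c:sharp} and \ref{c:gamma} for fixed $\psi$. Proposition \ref{prop:biv} gives a representation of $\mathcal V$ for every bivariate shape. In the next result, $k$, $A$ and $W$ are allowed to depend on the shape in any way.

\begin{proposition}\label{prop:no}\
\begin{itemize}
\item[\rm(a)] For every $P\ge3$ and $d\ge1$, there is a shape for which $\mathcal V$ has no semidefinite representation.
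\item[\rm(b)] For every $P\ge46$, $d\ge2$ and $\nu>0$, there is such a shape with $\nu_{pq}=\nu$ for all $p,q$, and with all $H_{pq}$ diagonal and arbitrarily close to the identity.
\end{itemize}
\end{proposition}

Part (a) is elementary, and uses an irrational value of $\delta_{pq}$. Part (b) holds for every $\nu$, and rests on the failure of the Helton--Nie conjecture, proved by \citet{Sch}.

\begin{remark}
Anisotropy is the cause of (b). Suppose that the $H_{pq}$ are multiples of one matrix $H$, and that the $m_{pq}$ are integers. After clearing denominators, $F$ is a matrix polynomial in $(\omega^TH\omega)^{1/2}$, with coefficients linear in $[\sigma_{pq}]$. A symmetric matrix polynomial in one variable is nonnegative definite on $\R$ if and only if it equals $G^TG$ for a matrix polynomial $G$ \citep{CLR}, necessarily of at most half its degree. The Gram matrix of the coefficients of $G$ then gives a semidefinite representation. For $\nu=1$ in the plane, therefore, every isotropic shape has a finite criterion, while some shapes arbitrarily close to isotropy have none.
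\end{remark}

\section{Implementation}

\subsection{An isotropic benchmark}

The second example of \citet{EPW}, with their parameter $a$ equal to zero, has $d=2$, constant $\alpha_{pq}$ in our notation, $\nu_{pp}=1/2$, and $\nu_{pq}=3/2$, $\rho_{pq}=\rho\ge0$ for $p\ne q$. They report that the conditions of \citet{AGS} allow $\rho\le0.064$, and that their own allow $\rho\le0.523$. By \eqref{eq:common}, the exact condition for every $P\ge2$ is
\[
\rho\le\frac{(1/2)^{3/2}(5/2)^{5/2}}{(3/2)^{4}}\approx0.690 .
\]

\subsection{The bivariate models of Martin, Murrell and Olhede}

Table \ref{tab} applies \eqref{eq:rho} and \eqref{eq:line} to the four simulation models of \citet{MMO}, and to their selected anisotropic exponential fit to the Barro Colorado Island (BCI) data. We use the rounded parameter values in their Tables 1 and 2.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
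 & $\rho_{12}$ & (M4) holds & Bound from (M3) & Exact bound $\rho_{12}^*$\\
\hline
Model 1 & 0.46 & no & 0.53 & 0.47\\
Model 2 & 0.54 & yes & 0.62 & 0.70\\
Model 3 & 0.46 & no & 0.55 & 0.49\\
Model 4 & 0.54 & yes & 0.64 & 0.71\\
BCI fit & 0.58 & no & 0.75 & 0.34\\
\hline
\end{tabular}
\caption{Colocated correlations and their upper bounds.}\label{tab}
\end{table}

Where (M4) holds, the exact bound admits stronger dependence than (M3). Models 1 and 3 violate (M4), but Proposition \ref{prop:biv} shows that they are valid nonetheless. The BCI fit, as tabulated, is not valid: along the minor axis of $\Sigma_{12}$, its squared coherence tends to about $2.9$ at high frequencies. Constraining $|\rho_{12}|\le\rho_{12}^*$ during estimation prevents this, and excludes no valid model.

\section{Discussion}

We have settled the bivariate validity problem, given exact conditions for several families with any number of components, and shown that no finite semidefinite criterion covers every shape when $P\ge3$. For a general shape with $P\ge3$, our explicit conditions are only sufficient. Proposition \ref{prop:no} does not exclude approximate tests, or exact criteria that are nonlinear in $[\sigma_{pq}]$ or in auxiliary variables. The number 46 comes from a dimension count, and we do not know the least $P$ at which a representation can fail to exist for a common rational smoothness.

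\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{prop:counter}}

Take $\nu_{pp}=1$, $\nu_{12}=\nu_{23}=2$, $\nu_{13}=4$, and
\[
a_{pq}=1,\qquad\theta_{pq}=0,\qquad\zeta_{pq}^2=\frac{1+(p-q)^2}{5},\qquad\sigma_{pq}=\frac1{\zeta_{pq}\nu_{pq}} .
\]
Then (M1) holds with $\Delta=3$, $A_{12}=A_{23}=2/3$ and $A_{13}=0$. The matrices in (M2) and (M3) have all entries equal to $1$. Since $[(p-q)^2]$ is CND, (M4) holds. Here $c_{pq}=1$, and for $\omega=(0,10^{-1/2})^T$ and $y=(1,-2,1)^T$,
\[
y^TF(\omega)y=6(1.02)^{-2}-8(1.04)^{-3}+2(1.1)^{-5}<-0.1 .
\]
The model is therefore invalid. \qed

\subsection{Proofs of Propositions \ref{prop:biv} and \ref{prop:pair}}

The first proof combines the arithmetic--geometric mean duality of geometric programming \citep{DPZ} with a simple case of the convexity theorem of \citet{Dines} for two quadratic forms.

\begin{proof}[Proof of Proposition \ref{prop:biv}]
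By \eqref{eq:F}, validity is equivalent to
\[
\frac{c_{12}^2}{c_{11}c_{22}}\,G(\omega)^{2m_{12}}\le1\quad\text{for all }\omega,
\qquad\text{where }G=\frac{Q_{11}^{w_1}Q_{22}^{w_2}}{Q_{12}} .
\]
If $\delta_{12}<0$, then $w_1+w_2>1$, so $G$ is unbounded and (i) fails; (ii) and Condition \ref{c:nu} fail too. Let $\delta_{12}\ge0$. Then (ii) says that $c_{12}^2/(c_{11}c_{22})\le L^{2m_{12}}$. To prove that (i) and (ii) are equivalent, we show that $\sup G=1/L$.

Let $\lambda$ attain \eqref{eq:L}. The weighted arithmetic--geometric mean inequality gives
\[
Q_{12}\ge\lambda_0+\lambda_1Q_{11}+\lambda_2Q_{22}\ge L\,Q_{11}^{w_1}Q_{22}^{w_2},
\]
so $\sup G\le1/L$.

For the reverse inequality, regard \eqref{eq:L} as the maximisation of the concave function $\sum_iw_i\log\lambda_i$ over $(\lambda_1,\lambda_2)$. Small positive values are strictly feasible, so Lagrange multipliers exist. Hence there are $t\ge0$ and a $d\times d$ matrix $Z\succeq0$ with
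\[
t\lambda_0=w_0,\qquad \frac{w_i}{\lambda_i}=t+\tr(H_{ii}Z)\quad(i=1,2),\qquad
(H_{12}-\lambda_1H_{11}-\lambda_2H_{22})Z=0 .
\]
Here $t=w_0/\lambda_0$ if $w_0>0$, and otherwise $t$ is the multiplier of the constraint $\lambda_0\ge0$.

There is a vector $v$ in the range of $Z$ with $v^TH_{ii}v=\tr(H_{ii}Z)$ for $i=1,2$. This is clear if $Z$ has rank at most one. Otherwise, write $Z=\sum_jz_jz_j^T$ with $z_j\neq0$. The ratio $\tr(H_{11}Z)/\tr(H_{22}Z)$ is a weighted mean of the values of $z^TH_{11}z/z^TH_{22}z$ at the $z_j$. This function is continuous on the connected set of nonzero vectors in the range of $Z$, so it attains that ratio, and rescaling gives $v$.

We now have $t+v^TH_{ii}v=w_i/\lambda_i$ for $i=1,2$, and
\[
t+v^TH_{12}v=t\lambda_0+\sum_{i=1}^2\lambda_i(t+v^TH_{ii}v)=w_0+w_1+w_2=1 .
\]
If $t>0$, it follows that
\[
G(v/\sqrt t)=t^{w_0}(w_1/\lambda_1)^{w_1}(w_2/\lambda_2)^{w_2}=1/L .
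\]
If $t=0$, then $w_0=0$, and $G(sv)\to1/L$ as $s\to\infty$. Thus $\sup G=1/L$.

To treat (iii), associate with $\psi$ the numbers $\lambda_i=\psi_{ii}/(2\psi_{12})$, $i=1,2$, and $\lambda_0=1-\lambda_1-\lambda_2$. Condition \ref{c:psi} says that $\lambda_0\psi_{12}\ge\delta_{12}$. Condition \ref{c:H} is the matrix constraint in \eqref{eq:L}. Condition \ref{c:sharp} says that
\[
\frac{c_{12}^2}{c_{11}c_{22}}\le\Big(\frac{\lambda_1}{w_1}\Big)^{m_{11}}\Big(\frac{\lambda_2}{w_2}\Big)^{m_{22}}\Big(\frac{m_{12}}{\psi_{12}}\Big)^{2\delta_{12}} .
\]
If $\delta_{12}>0$, Condition \ref{c:psi} gives $m_{12}/\psi_{12}\le\lambda_0/w_0$. In all cases, then, the right side is at most $L^{2m_{12}}$, and (iii) implies (ii). Conversely, let $\lambda$ attain \eqref{eq:L}. Take $\psi_{12}=\delta_{12}/\lambda_0$ if $\delta_{12}>0$, and $\psi_{12}=1$ otherwise, and put $\psi_{ii}=2\lambda_i\psi_{12}$. Conditions \ref{c:nu}--\ref{c:H} hold, and the right side equals $L^{2m_{12}}$, so (ii) implies (iii).
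\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Necessity follows by applying Proposition \ref{prop:biv} to each pair. For sufficiency, rescale $F(\omega)$ to have unit diagonal, and write the result as $I+E$. By the previous proof, $|E_{pq}|\le r_{pq}$. Hence $|y^TEy|\le\sum_{p,q}r_{pq}|y_p||y_q|\le\|y\|^2$ for all $y$, and $I+E\succeq0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:joint}}

We use two standard facts \citep[Ch.~3]{BCR84}. Entrywise products of nonnegative definite matrices are nonnegative definite, and $[\exp(-A_{pq})]\succeq0$ whenever $A$ is CND.

\begin{lemma}\label{lem:gamma}
Let $m_{pq},B_{pq}>0$. If $[m_{pq}]$ and $[B_{pq}-m_{pq}]$ are CND, then $[\Gamma(m_{pq})(e/B_{pq})^{m_{pq}}]\succeq0$.
\end{lemma}
\begin{proof}
The gamma integral gives
\[
\Gamma(m_{pq})\Big(\frac e{B_{pq}}\Big)^{m_{pq}}=\int_0^\infty\exp\big\{-(s-1-\log s)m_{pq}-s(B_{pq}-m_{pq})\big\}\frac{ds}s .
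\]
Since $s-1-\log s\ge0$, the integrand is a nonnegative definite matrix for every $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:joint}]
(a) Fix $\omega$, and put $B_{pq}=\psi_{pq}Q_{pq}(\omega)$. By Conditions \ref{c:nu}--\ref{c:H}, Lemma \ref{lem:gamma} applies. The matrix $F(\omega)$ is the entrywise product of the matrix in that lemma and the matrix in Condition \ref{c:gamma}.

(b) For constant $\nu_{pq}$, Conditions \ref{c:sharp} and \ref{c:gamma} coincide. Assume \eqref{eq:affine}. Since
\[
F_{pq}(\omega)=c_{pq}(\psi_{pq}/m_{pq})^{m_{pq}}\exp\{-m_{pq}\log(B_{pq}/m_{pq})\},
\]
it suffices to show that $[m_{pq}\log(B_{pq}/m_{pq})]$ is CND. The matrix $x_{pq}=\nu_{pq}-\min_{i,j}\nu_{ij}$ is CND, has nonnegative entries, and has at least one zero entry. Thus $m_{pq}=m_0+x_{pq}$ and $B_{pq}=b_0+b_1x_{pq}$, with $m_0,b_0>0$ and $b_1=\psi_1+\omega^TT_1\omega\ge1$. For $x\ge0$, let
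\[
\phi(x)=(m_0+x)\log\frac{b_0+b_1x}{m_0+x}.
\]
Differentiation gives
\[
-\phi''(x)=\frac{(m_0b_1-b_0)^2}{(m_0+x)(b_0+b_1x)^2},\qquad \lim_{x\to\infty}\phi'(x)=\log b_1\ge0 .
\]
The function $-\phi''$ is a product of completely monotone functions, so $\phi'$ is completely monotone. By Bernstein's theorem,
\[
\phi(x)=\phi(0)+x\log b_1+\int_0^\infty(1-e^{-sx})\,\mu(ds)
\]
for a positive measure $\mu$. Each matrix $[1-\exp(-sx_{pq})]$ is CND, and hence so is $[\phi(x_{pq})]$.

(c) For this $\psi$, the matrix in Condition \ref{c:sharp} is $F(\omega_*)$, so the condition is necessary.

(d) Write $m$ for the common value of $m_{pq}$. For $z=(t,\omega)\in\R^{1+d}$, put
\[
K_{pq}(z)=(t^2+\omega^TH_{pq}\omega)/Q_{pq}(\omega_*),\qquad D_y(z)=\sum_{p,q}y_py_qK_{pq}(z).
\]
We must show that $D_y\le0$ for every contrast $y$. Let $z_*=(1,\omega_*)$, and write $K_{pq}(z_*+v)=1+\ell_{pq}(v)+K_{pq}(v)$, with $\ell_{pq}$ linear.

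Choose $c_{pq}=Q_{pq}(\omega_*)^m$. All entries of $F(\omega_*)$ then equal $1$, so the model is valid. By homogeneity, $[K_{pq}(z)^{-m}]\succeq0$ for $z$ near $z_*$. The associated correlation matrix is $[\exp(-mE_{pq})]$, where
\[
E_{pq}=\log K_{pq}-\tfrac12(\log K_{pp}+\log K_{qq}).
\]
Thus $E_{pq}\ge0$, with equality at $z_*$. Its gradient vanishes there, which gives $\ell_{pq}=(\ell_{pp}+\ell_{qq})/2$. Put $\ell_y=\sum_py_p\ell_{pp}$. Expanding to second order,
\[
0\le\sum_{p,q}y_py_qe^{-mE_{pq}(z_*+v)}=-m\{D_y(v)-\tfrac14\ell_y(v)^2\}+O(\|v\|^3).
\]
Hence $D_y(v)\le\ell_y(v)^2/4$ for all $v$.

Let $v_0=(1,0)$, so that $\ell_{pq}(v_0)=2/Q_{pq}(\omega_*)$. Then $1/Q_{pq}(\omega_*)$ is the mean of $1/Q_{pp}(\omega_*)$ and $1/Q_{qq}(\omega_*)$. The coefficient of $t^2$ in $D_y$ therefore vanishes, and $D_y(v+sv_0)=D_y(v)$ for all $s$.

If the numbers $Q_{pp}(\omega_*)$ are not all equal, then $\ell_y(v_0)\ne0$ for a dense set of contrasts. For these we can choose $s$ with $\ell_y(v+sv_0)=0$, which gives $D_y(v)\le0$. Continuity covers the remaining contrasts.

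If they are all equal, then $Q_{pq}(\omega_*)$ is constant and $F(\omega_*)$ is a positive multiple of $F(0)$. We may then replace $\omega_*$ by $0$, which changes $\psi$ only by a constant factor. Now $\ell_{pp}$ is the same for all $p$, so $\ell_y=0$ and again $D_y\le0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:no}}

Semidefinite representations are inherited by affine preimages, with the same size. We may therefore use the coordinates $c_{pq}$ in place of $\sigma_{pq}$, and restrict to any affine slice of $\mathcal V$. Since further components can be taken to be independent, it suffices to treat $P=3$ in (a) and $P=46$ in (b).

We number the components $0,\ldots,n$, and set $c_{pq}=0$ for distinct $p,q\ge1$. If $c_{qq}>0$ for $q\ge1$, the Schur complement shows that validity is equivalent to
\begin{equation}\label{eq:star}
F_{00}(\omega)\ge\sum_{q=1}^nF_{0q}(\omega)^2/F_{qq}(\omega)\qquad\text{for all }\omega .
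\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:no}(a)]
Fix $\nu>0$ and an irrational $\beta\in(0,1)$, and put $m=\nu+d/2$. Take $\nu_{01}=\nu+\beta/2$ and $H_{22}=2I$, and otherwise $\nu_{pq}=\nu$ and $H_{pq}=I$. Let $c_{00}=x$, $c_{01}=c_{11}=s>0$ and $c_{02}=c_{22}=1$. In terms of $\tau=1/(1+\|\omega\|^2)$, \eqref{eq:star} becomes
\[
x\ge h(s):=\max_{0\le\tau\le1}\{s\tau^\beta+(2-\tau)^m\}.
\]
On $[0,1]$, the function $2^m-(2-\tau)^m$ lies between two positive multiples of $\tau$. For small $s$, therefore, $h(s)-2^m$ lies between two positive multiples of $s^{1/(1-\beta)}$.

If $\mathcal V$ had a semidefinite representation, then $h$ would be semialgebraic, by the Tarski--Seidenberg theorem. A positive semialgebraic function of $s$ is asymptotic, as $s\downarrow0$, to a multiple of a rational power of $s$ \citep{BCR98}. This is a contradiction.
\end{proof}

For part (b), we show that suitable slices of $\mathcal V$ converge to a set that has no representation. We need three lemmas. The first is the case of ternary sextics in the theorem of \citet[\S4]{Sch}.

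\begin{lemma}[\citealp{Sch}]\label{lem:sch}
The cone $\mathcal N$ of real polynomials in two variables that have degree at most $6$ and are nonnegative on $\R^2$ has no semidefinite representation.
\end{lemma}

The second uses the idea of normalising a representation, for which see \citet{BDP} and \citet{AKW}. We prove the form that we need.

\begin{lemma}\label{lem:limit}
Let $\mathcal C_j\subset\R^N$ be compact convex sets that contain a common ball and converge to a compact set $\mathcal C$ in the Hausdorff metric. If the $\mathcal C_j$ have semidefinite representations of bounded size, then $\mathcal C$ has a semidefinite representation.
\end{lemma}

\begin{proof}
Take a representation $(A,W)$ of $\mathcal C_j$ of least size $k$. Call a pair $(x,Y)$ with $Y\in W$ feasible if $A(x)+Y\succeq0$.

First, some $A(x)+Y$ is positive definite. Otherwise the feasible matrices, which form a convex set, have a common null vector $u$. The solutions $(x,Y)$ of $\{A(x)+Y\}u=0$ form an affine space, whose projection contains $\mathcal C_j$ and so is all of $\R^N$. These solutions are thus the pairs $(x,Y_0(x)+Y')$, with $Y_0$ affine and $Y'$ ranging over a subspace. Compressing to $u^\perp$ gives a smaller representation, which is impossible.

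Secondly, $W$ contains no nonzero $Y_1\succeq0$. Otherwise, compress $A$ and $W$ to the kernel of $Y_1$, obtaining a smaller representation of some set $\mathcal C'\supset\mathcal C_j$. If the compression of $A(x)+Y$ is positive definite, then so is $A(x)+Y+sY_1$ for large $s$, and $x\in\mathcal C_j$. By the first step, such $x$ are dense in $\mathcal C'$. Hence $\mathcal C'=\mathcal C_j$, again contradicting minimality.

As $\mathcal C_j$ is bounded, the second step shows that the closed convex set of feasible pairs has no recession direction, so it is compact. Let $\det\{A(x)+Y\}$ be largest on this set at $(x_j,Y_j)$. After a congruence and a shift by $Y_j$, the representation takes the form
\[
I+A_j(x-x_j)+Y\succeq0,\qquad Y\in W_j,
\]
with $A_j$ linear. By stationarity, all matrices in $W_j$ and in the range of $A_j$ have trace zero. Subtracting a projection onto $W_j$, we may also take this range to be orthogonal to $W_j$. Feasible matrices have trace $k$, so $\|A_j(x-x_j)\|\le2k$ and $\|Y\|\le2k$ for all feasible pairs, in the Frobenius norm. Since the $\mathcal C_j$ contain a common ball, the maps $A_j$ are uniformly bounded.

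Pass to a subsequence along which $k$ and $\dim W_j$ are constant and $(x_j,A_j,W_j)\to(x_\infty,A_\infty,W_\infty)$. By the bound on $Y$, every point of $\mathcal C$ is feasible for the limiting representation. Conversely, let $(x,Y)$ be feasible for it, and let $0<\theta<1$. Then
\[
I+\theta A_\infty(x-x_\infty)+\theta Y
\]
is positive definite, so $x_\infty+\theta(x-x_\infty)\in\mathcal C_j$ for all large $j$. This point therefore lies in $\mathcal C$, and letting $\theta\to1$ gives $x\in\mathcal C$.
\end{proof}

For the third lemma, fix $m=\nu+d/2$. For $a,b\in\R^2$, and $u\in\R^2$ near the origin, let
\[
\varphi_{a,b}(u)=(1+a^Tu)^m(1+b^Tu)^{-2m}.
\]
Let $J_{a,b}$ be the Taylor polynomial of degree $8$ of $\varphi_{a,b}-1$ at the origin. It lies in the $44$-dimensional space $\mathcal P$ of polynomials of degree at most $8$ with no constant term.

\begin{lemma}\label{lem:span}
There are pairs $(a_q,b_q)$ and weights $\lambda_q>0$, $q=1,\ldots,45$, such that the $J_{a_q,b_q}$ span $\mathcal P$ and $\sum_q\lambda_qJ_{a_q,b_q}=0$.
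\end{lemma}

\begin{proof}
Let $T$ have the Beta$(m,m)$ distribution. Comparing power series gives Euler's identity $\mathbb E(1+Tx)^{-2m}=(1+x)^{-m}$, so $\mathbb E\,J_{a,Ta}=0$.

Suppose that a linear functional $\mu$ on $\mathcal P$ is nonnegative at every $J_{a,b}$. By continuity, $\mu(J_{a,ta})=0$ for all $t\in[0,1]$. At $t=1$ this says that
\[
\sum_{k=1}^8\binom{-m}{k}\mu\{(a^Tu)^k\}=0\qquad\text{for all }a .
\]
Each term vanishes, by homogeneity in $a$. The binomial coefficients are nonzero and the powers of linear forms span $\mathcal P$, so $\mu=0$. The convex cone generated by the $J_{a,b}$ is thus all of $\mathcal P$.

It follows that some finite subfamily has $0$ in the interior of its convex hull, and this persists under small changes of the parameters. The determinant of $44$ of the $J_{a,b}$ is a nonzero polynomial in their parameters. We may therefore arrange that every $44$ members of the subfamily are linearly independent. By Carath\'eodory's theorem, $0$ is a convex combination of at most $45$ members, and by independence exactly $45$ have positive weight.
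\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:no}(b)]
Write $\varphi_q=\varphi_{a_q,b_q}$. For $x\in\R^{46}$, let
\[
\Phi_x=x_0-\sum_{q=1}^{45}x_q\varphi_q .
\]

\emph{Step 1: prescribing Taylor polynomials.} Let $\mathcal B$ be the cube of polynomials in two variables with degree at most $6$ and coefficients in $[-1,1]$. For $g\in\mathcal B$ and $0<\eta\le1$, the polynomials
\begin{equation}\label{eq:target}
\|u\|^8+\eta^6g(u/\eta)
\end{equation}
form a bounded set. By Lemma \ref{lem:span}, there is a linear map that assigns to each polynomial of degree at most $8$ a vector $x$ for which $\Phi_x$ has that Taylor polynomial. Adding a multiple of $(\sum_q\lambda_q,\lambda_1,\ldots,\lambda_{45})$ to $x$ does not change the Taylor polynomial.

Adding one fixed large multiple, we obtain vectors $x(g,\eta)$ that are affine in $g$ and uniformly bounded, that have $x_q>0$ for $q\ge1$, and for which $\Phi_{x(g,\eta)}$ has Taylor polynomial \eqref{eq:target}. The remainder is $O(\|u\|^9)$, uniformly in $g$ and $\eta$. For every sufficiently small $\varepsilon>0$, therefore,
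\begin{equation}\label{eq:sandwich}
0\le\Phi_{x(g,\eta)}(u)-\eta^6g(u/\eta)\le2\|u\|^8
\end{equation}
whenever $\|u\|\le\varepsilon$, $g\in\mathcal B$ and $0<\eta\le1$.

\emph{Step 2: choosing the shape.} Put
\[
u(\omega)=\varepsilon\left(\frac{\omega_1^2}{1+\|\omega\|^2}-\frac13,\ \ \frac{\omega_2^2+\cdots+\omega_d^2}{1+\|\omega\|^2}-\frac13\right)^T .
\]
As $d\ge2$, the closure of its range is a triangle $U\subset\{\|u\|\le\varepsilon\}$ with the origin in its interior. Fix $a\in\R^2$, and let $\kappa_0,\kappa_1,\kappa_2$ be the values of $1+a^Tu$ at the three vertices of $U$. These tend to $1$ as $\varepsilon\to0$. With the vertices suitably ordered,
\[
1+a^Tu(\omega)=\kappa_0(a)\,\frac{1+\omega^TH(a)\omega}{1+\|\omega\|^2},\qquad H(a)=\kappa_0^{-1}\diag(\kappa_1,\kappa_2,\ldots,\kappa_2).
\]
For $q\ge1$, set $H_{qq}=H(a_q)$ and $H_{0q}=H(b_q)$. Let all other $H_{pq}$ equal $I$, and let $\nu_{pq}=\nu$. For small $\varepsilon$, which we now fix, these matrices are diagonal and as close to $I$ as we wish. Put
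\[
c_{00}=x_0,\qquad c_{qq}=x_q\kappa_0(a_q)^{-m},\qquad c_{0q}=x_q\kappa_0(b_q)^{-m}.
\]
Multiply \eqref{eq:star} by $(1+\|\omega\|^2)^m$. When $x_1,\ldots,x_{45}>0$, this shows that the model is valid if and only if $\Phi_x\ge0$ on $U$.

\emph{Step 3: passing to the limit.} Suppose that $\mathcal V$ has a semidefinite representation of size $k$. Let $\mathcal C_\eta$ be the set of $g\in\mathcal B$ for which $x(g,\eta)$ gives a valid model. It is compact and convex. The cube $\mathcal B$ has $56$ facets, so $\mathcal C_\eta$ has a representation of size $k+56$.

Let $\mathcal C=\mathcal N\cap\mathcal B$, which has nonempty interior. The lower bound in \eqref{eq:sandwich} gives $\mathcal C\subset\mathcal C_\eta$. The upper bound, at $u=\eta v$, shows that every $g\in\mathcal C_\eta$ satisfies
\[
g(v)\ge-2\eta^2\|v\|^8\qquad\text{for all }v\in\eta^{-1}U .
\]
The sets $\eta^{-1}U$ exhaust $\R^2$ as $\eta\to0$, so every limit point of the $\mathcal C_\eta$ lies in $\mathcal C$. Hence $\mathcal C_\eta\to\mathcal C$ in the Hausdorff metric.

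By Lemma \ref{lem:limit}, $\mathcal C$ has a representation $A_0+A(g)+Y\succeq0$, $Y\in W$, with $A$ linear. The system
\[
s\ge0,\qquad sA_0+A(g)+Y\succeq0,\qquad Y\in W,
\]
then represents the cone generated by $\mathcal C$. Indeed, a solution with $s=0$ gives a recession direction of the bounded set $\mathcal C$, and so has $g=0$. That cone is $\mathcal N$, which contradicts Lemma \ref{lem:sch}.
\end{proof}

\end{document}
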